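\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\IEEEoverridecommandlockouts
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\tPi}{\widetilde\Pi_r}

\begin{document}

\title{\LARGE \bf Sharp Rank--Accuracy Laws for Hierarchical Tucker\\
Schr\"odinger Control without Spectral Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feedback for a high-dimensional Schr\"odinger system can be computed on a fixed-rank hierarchical Tucker (HT) surrogate. Existing certificates assume that the singular values of the surrogate decay exponentially and that the surrogate stays close to the plant. This paper certifies the full plant without either assumption. The key estimate bounds the error in the amplitudes read by the controller by the product of a forward and a backward approximation error. Let $g$ be the ratio of the rate of entanglement growth and loop amplification to the rate of nominal convergence. Up to logarithms and a polynomial in the number $n$ of sites, tolerance $\eta$ is reached with rank $\eta^{-(1+g)}$ under a bound on nuclear-norm growth, and with rank $\eta^{-2g}$ under a bound on rank growth. On spin chains, such bounds follow from locality. For a locally actuated $D$-dimensional lattice with a product target, rank $n^2\exp(O(\log^D(1/\eta)))$ suffices whenever the nominal trajectory converges exponentially, however entangled the initial state is. Explicit nearest-neighbor circuits show that the exponents $\min\{2g,1+g\}$ and $D$ are optimal.
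\end{abstract}

\section{Introduction}
A controlled Schr\"odinger system with $n$ sites of dimension $d$ has a state in $\mathbb C^N$, $N=d^n$. A state feedback law can therefore rarely be evaluated on the full state. The hierarchical Tucker (HT) format~\cite{Hackbusch,Grasedyck} offers a substitute. One propagates a tensor of rank $r$, truncates it after each step, computes the input from it, and applies that input to the plant. The design question is how large $r$ must be for the plant to end within $\eta$ of its target.

Dehaghani, Wisniewski and Aguiar~\cite{DWA} showed that the surrogate reaches tolerance $\eta$ with $r=O(\log(1/\eta))$. They assume that the nominal loop contracts on a neighborhood of the reference set, and that the surrogate's own pre-truncation states have exponentially decaying singular values. Their transfer to the plant takes bounds on the plant--surrogate mismatch as further hypotheses. A sequel~\cite{DWBA} derives finite-horizon mismatch bounds, but its a priori results still assume exponentially small truncation errors.

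Other related work concerns simulation without feedback. Low-rank approximations of local dynamics are constructed in~\cite{Osborne,Mackay}, and entanglement growth is a known obstruction to them~\cite{Schuch}. Kim et al.~\cite{Kim} bound the state error of truncated time evolution a priori by tracking the sum of the Schmidt coefficients. Reduced models for local control are developed in~\cite{Luchnikov}. These works do not determine the rank that a surrogate-driven feedback loop needs. Our analysis borrows two further ideas: the near nonexpansiveness of singular value thresholding~\cite{Li}, and the weighting of residuals by an adjoint solution~\cite{BeckerRannacher}.

\paragraph*{Contributions}
A truncation residual may be large in Euclidean norm, but it is small in spectral norm, so it is nearly invisible to a feedback law that reads low-rank amplitudes. Building on this observation, we obtain the following.
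(i) We show that the contraction hypothesis of~\cite{DWA} cannot hold with dimension-independent constants for a target state and a continuous feedback. We replace it by a weaker one that follows from convergence of a single nominal trajectory.
(ii) We certify the full plant for all times, with no spectral decay or mismatch hypothesis, and obtain the rank exponents $1+g$ and $2g$. If spectral decay does hold, the same theorem gives the logarithmic law of~\cite{DWA} for the plant itself.
(iii) For locally actuated lattices we give a bound valid for every initial state and every dimension tree.
(iv) We prove matching lower bounds. In particular, locality and exponential nominal convergence do not imply a logarithmic law.

We require a Lipschitz feedback and a reference set that is invariant under the drift. The only change to the scheme of~\cite{DWA} is that the input is switched off at a prescribed step.

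\section{Sampled Schr\"odinger Model}
This section fixes the plant and the class of feedback laws. It then examines the contraction hypothesis of~\cite{DWA} and states the nominal assumption used in its place.

\subsection{Plant and Feedback Law}
The state space is $(\mathbb C^d)^{\otimes n}$ with $n,d\ge2$, Euclidean norm $\|\cdot\|$, and an inner product that is antilinear in its first argument. We set $\hbar=1$. The plant is
\begin{equation}\label{eq:plant}
\Psi_{k+1}=U(u_k)\Psi_k,\qquad \|\Psi_0\|=1,
\end{equation}
and an input is admissible if $|u_k|\le u_{\max}$. Here $U(u)$ is the exact flow $\exp(-i\Delta t(H_0+uH_1))$ of Hermitian matrices $H_0,H_1$, or a Lie--Trotter or Strang splitting of it. In each case $U(u)$ is unitary and
\[
\|U'(u)\|\le h,\qquad \|U''(u)\|\le h^2,
\]
where $h>0$ is $\Delta t$ times the sum of the norms of the terms of $H_1$. We write $U_{k,j}=U(u_{k-1})\cdots U(u_j)$ and $U_{k,k}=I$.

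The reference set $\cR$ is a closed set of unit vectors with $U(0)\cR\subset\cR$, and $\dist$ is the Euclidean distance. The main example is the phase orbit $\cR_\phi=\{e^{i\alpha}\phi:\alpha\in\mathbb R\}$ of an eigenvector $\phi$ of $U(0)$. Then $\dist(\cdot,\cR_\phi)$ is the phase-invariant distance to $\phi$.

\begin{assumption}[Feedback law]\label{ass:fb}
The map $\kappa$ takes the closed unit ball to $[-u_{\max},u_{\max}]$. There are $L>0$ and a subset $\cW$ of that ball such that
$|\kappa(x)-\kappa(y)|\le L\sup_{w\in\cW}|\langle w,x-y\rangle|$.
\end{assumption}

If $\cW$ is the whole ball, this is Lipschitz continuity. A smaller $\cW$ is available for Lyapunov laws of the type introduced in~\cite{MRT},
\begin{equation}\label{eq:lyap}
\kappa(x)=f\big(\gamma\operatorname{Im}(\langle\phi,Ax\rangle\langle x,\phi\rangle)\big),\qquad 0<\gamma h^2\le2 .
\end{equation}
Here $A=iU(0)^\dagger U'(0)$ is Hermitian, and $f$ is nondecreasing and $1$-Lipschitz, with $f(0)=0$ and $|f|\le u_{\max}$. One may take $\cW=\{\phi,A\phi/h\}$ and $L=2\gamma h$. If $U(u)=U(0)e^{-i\Delta t\,uH_1}$ and $f$ is a saturation, \eqref{eq:lyap} has the form of the law used in the example of~\cite{DWA}.

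The nominal trajectory is defined by $\bar\Psi_0=\Psi_0$ and $\bar\Psi_{k+1}=U(\kappa(\bar\Psi_k))\bar\Psi_k$.

\subsection{Nominal Assumptions}
\paragraph*{Contraction on a neighborhood}
In~\cite{DWA} it is assumed that, for some $\rho\in(0,1)$ and all $\Psi$ near $\cR$,
\begin{equation}\label{eq:contr}
\dist_\star(U(\kappa(\Psi))\Psi,\cR)\le\rho\dist_\star(\Psi,\cR).
\end{equation}
On unit vectors near $\cR$, the metric satisfies $\dist_\star(x,y)\le M_\star\|x-y\|$ and $\dist_\star(x,\cR)\ge m_\star\dist(x,\cR)$, with $m_\star>0$.

\begin{proposition}[Dimension bound]\label{prop:BU}
If $\cR=\cR_\phi$, $\kappa$ is continuous and \eqref{eq:contr} holds, then
\[
\rho^{2N-3}\ge\frac{m_\star}{M_\star},\qquad
\frac{M_\star}{m_\star(1-\rho)}\ge 2N-2 .
\]
\end{proposition}

\begin{proof}
Put $p=2N-3$ and fix a small $\alpha>0$. The unit vectors $\chi\perp\phi$ form a sphere $S^p$. The first $p$ nominal inputs from $\cos\alpha\,\phi+\sin\alpha\,\chi$ define a continuous map $S^p\to\mathbb R^p$. By the Borsuk--Ulam theorem, it takes the same value at some $\chi$ and $-\chi$.

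The two initial states are at distance $2\alpha$ in the projective metric $\arccos|\langle x,y\rangle|$. They undergo the same unitary, so after $p$ steps one of them is at angle at least $\alpha$ from $\phi$. It is thus no closer to $\cR_\phi$ than at the start. Iterating \eqref{eq:contr} gives $m_\star\le\rho^pM_\star$. The second claim follows from $(p+1)\rho^p\le1/(1-\rho)$.
\end{proof}

\begin{remark}
In Euclidean distance, the tube certified in~\cite[Thm.~1]{DWA} is therefore at least $2N-2$ times the truncation bound. Moreover, no hierarchical rank exceeds $\sqrt N$. In the setting of Proposition~\ref{prop:BU}, truncation is thus inactive, and the tube has radius zero, as soon as
$2r^2\ge3+\log(M_\star/m_\star)/\log(1/\rho)$.
A theory for large $N$ needs a different hypothesis.
\end{remark}

\paragraph*{Tolerance to input defects}
For an admissible input, define the defect $\omega_k=u_k-\kappa(\Psi_k)$ along \eqref{eq:plant}. Our hypothesis involves only states reachable from $\Psi_0$.

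\begin{assumption}[Nominal convergence]\label{ass:nom}
There are $C,\Lambda\ge1$, $\rho\in(0,1)$ and $\delta\in(0,L]$ such that, for every admissible input and every $k\ge0$,
\[
\sum_{j<k}|\omega_j|\le\delta(\rho/\Lambda)^k
\ \Longrightarrow\ \dist(\Psi_k,\cR)\le C\rho^k .
\]
\end{assumption}

The constant $\Lambda$ measures how fast the loop amplifies defects. The restriction $\delta\le L$ is harmless, since $\delta$ can always be decreased.

\begin{proposition}[Sufficient conditions]\label{prop:suff}
Under Assumption~\ref{ass:fb}, Assumption~\ref{ass:nom} holds in each of these cases.

(i) Condition \eqref{eq:contr} holds and $\Psi_0$ is close enough to $\cR$. Then $\Lambda=1$.

(ii) $\dist(\bar\Psi_k,\cR)\le C_0\rho^k$ for all $k$. Then $\Lambda=1+hL$, $C=C_0+1$ and $\delta=\min\{L,1/h\}$.

(iii) In addition to (ii), $\cR=\cR_\phi$ and $\kappa$ is given by \eqref{eq:lyap}. Then $\Lambda=1$, $C=C_0+1$, and $\delta$ depends only on $h,\gamma,C_0,\rho$.
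\end{proposition}

\begin{proof}
(i) Near $\cR$ we have
$\dist_\star(\Psi_{j+1},\cR)\le\rho\dist_\star(\Psi_j,\cR)+M_\star h|\omega_j|$.
If $\delta$ and the initial distance are small, this keeps the trajectory near $\cR$ up to step $k$, and iteration gives the claim.

(ii) By unitarity,
$\|\Psi_{j+1}-\bar\Psi_{j+1}\|\le(1+hL)\|\Psi_j-\bar\Psi_j\|+h|\omega_j|$.
The claim follows from the resulting bound
\begin{equation}\label{eq:gronwall}
\|\Psi_k-\bar\Psi_k\|\le h(1+hL)^k\sum_{j<k}|\omega_j| .
\end{equation}

(iii) Write $P_x=xx^\dagger$ and $b=-i[A,P_\phi]$. In the Frobenius inner product, $\|b\|_F^2\le2h^2$, $\langle b,P_\phi\rangle_F=0$ and $\kappa(x)=f(-\frac\gamma2\langle b,P_x\rangle_F)$. For unit vectors $x,y$, put $u=\kappa(x)$, $v=\kappa(y)$, $\Delta=P_x-P_y$ and $a=\|P_y-P_\phi\|_F+\|\Delta\|_F$. Then $u-v=-\vartheta\frac\gamma2\langle b,\Delta\rangle_F$ for some $\vartheta\in[0,1]$. Since $\gamma h^2\le2$,
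\begin{gather*}
\|\Delta+(u-v)b\|_F\le\|\Delta\|_F,\\
|u-v|\le\gamma h\|\Delta\|_F/\sqrt2,\qquad h\max\{|u|,|v|\}\le\sqrt2\,a .
\end{gather*}
Let $\Phi(p)=U(u)^\dagger U(p)P_yU(p)^\dagger U(u)$. For $p$ between $u$ and $v$, we have $\|U(u)^\dagger U'(p)+iA\|\le2\sqrt2\,ha$ and $\|U(p)^\dagger U(u)-I\|\le2\sqrt2\,a$. Hence $\|\Phi'(p)-b\|_F\le(8\sqrt2+2)ha$, and
\begin{align*}
\|P_{U(u)x}-P_{U(v)y}\|_F&=\|\Delta+\Phi(u)-\Phi(v)\|_F\\
&\le(1+10\gamma h^2a)\|\Delta\|_F .
\end{align*}
For unit vectors, $\|P_x-P_y\|_F$ lies between $1$ and $\sqrt2$ times the phase-invariant distance. So $z_j=\|P_{\Psi_j}-P_{\bar\Psi_j}\|_F$ satisfies $z_0=0$ and
\[
z_{j+1}\le\big(1+10\gamma h^2(2C_0\rho^j+z_j)\big)z_j+2h|\omega_j| .
\]
Choose $\delta$ with $2h\delta\exp\big(10\gamma h^2(2C_0+1)/(1-\rho)\big)\le1$, and suppose that $\sum_{j<k}|\omega_j|\le\delta\rho^k$. Let $j\le k$. If $z_i\le\rho^k\le\rho^i$ for all $i<j$, the recursion gives $z_j\le\rho^k$. By induction $z_k\le\rho^k$, so $\dist(\Psi_k,\cR_\phi)\le(C_0+1)\rho^k$.
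\end{proof}

\section{Hierarchical Tucker Format and Truncation Estimates}
This section recalls the format and estimates the effect of one truncation. It then introduces the growth conditions that take the place of spectral decay.

\subsection{Ranks and Fixed-Rank Truncation}
Each non-root node $t$ of a binary dimension tree cuts the sites into $t$ and its complement. There are $m\le2n-3$ distinct cuts. Let $\sigma^{(t)}_1(\Psi)\ge\sigma^{(t)}_2(\Psi)\ge\cdots$ be the singular values of the matricization of $\Psi$ at $t$. Let $\cH_r$ be the closed set of tensors with rank at most $r$ at every cut, and define the nuclear norm
\[
\|\Psi\|_*=\max_t\sum_\alpha\sigma^{(t)}_\alpha(\Psi).
\]
The hierarchical SVD bound~\cite{Grasedyck} gives
\begin{equation}\label{eq:tail}
\dist(\Psi,\cH_s)^2\le\sum_t\sum_{\alpha>s}(\sigma^{(t)}_\alpha)^2\le\frac{m\|\Psi\|_*^2}{4s},
\end{equation}
where the last step uses
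$\sum_{\alpha>s}\sigma_\alpha^2\le\frac1s\big(\sum_{\alpha\le s}\sigma_\alpha\big)\big(\sum_{\alpha>s}\sigma_\alpha\big)$.

We use the sequential form of hierarchical SVD truncation~\cite{Hackbusch}. An \emph{elementary truncation} replaces the current tensor by its rank-$r$ truncated SVD at one cut, with ties broken arbitrarily. The map $\tPi$ performs one at each cut, from the root to the leaves.

An elementary truncation can be written as an orthogonal projector of rank at most $r$ acting on \emph{either} side of its cut. Given two cuts of a tree, one side of the first lies within one side of the second. Hence an elementary truncation increases no singular value at any cut (see also~\cite{BachmayrSchneider,Kim}). In particular, $\tPi$ maps into $\cH_r$, fixes $\cH_r$, and does not increase the norm.

The sensitivity of an amplitude $\langle B,\cdot\rangle$ to truncation is measured by
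\[
\beta_r(B)=\inf_{B'}\Big\{\frac{m\|B'\|_*}{\sqrt r}+\|B-B'\|\Big\}.
\]
The first inequality below is a tree version of the thresholding lemma of~\cite{Li}.

\begin{proposition}[One truncation]\label{prop:sweep}
Let $K,s\ge1$ be integers and $r\ge2m^2K^2s$. For all $Y\in\cH_s$ and all $Z,B$,
\begin{align}
\|\tPi Z-Y\|&\le e^{1/K}\|Z-Y\|,\label{eq:strong}\\
|\langle B,Z-\tPi Z\rangle|&\le2e^{1/K}\beta_r(B)\|Z-Y\|.\label{eq:weak}
\end{align}
\end{proposition}

\begin{proof}
Consider an elementary truncation $X\mapsto XQ$ in matrix form, with residual $E=X-XQ$. Since $Y$ has rank at most $s\le r/2$, Weyl's inequality gives
\begin{equation}\label{eq:op}
\|E\|_{\rm op}\le\sigma_{r+1-s}(X-Y)\le\sqrt{2/r}\,\|X-Y\| .
\end{equation}
Let $P$ be the orthogonal projector onto the column space of $Y$. Then
\[
XQ-Y=(I-P)(X-Y)Q+P(X-Y)-PE .
\]
The first two terms are orthogonal, and their sum has norm at most $\|X-Y\|$. Also $\|PE\|\le\sqrt s\,\|E\|_{\rm op}\le\|X-Y\|/(mK)$. Each elementary truncation thus multiplies the distance to $Y$ by at most $1+1/(mK)$. This proves \eqref{eq:strong}, and the same bound for all intermediate tensors.

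The difference $Z-\tPi Z$ is a sum of $m$ residuals. Apply \eqref{eq:op} to each at its own cut, and use the duality of the spectral and nuclear norms. For every $B'$ this gives
\[
|\langle B',Z-\tPi Z\rangle|\le m\|B'\|_*\sqrt{2/r}\,e^{1/K}\|Z-Y\| .
\]
By \eqref{eq:strong}, $\|Z-\tPi Z\|\le2e^{1/K}\|Z-Y\|$. Using this for $B-B'$ and taking the infimum proves \eqref{eq:weak}.
\end{proof}

\subsection{Entanglement Growth Conditions}
For constants $\nu,\Gamma\ge1$, we consider two alternative conditions. Each is required for all admissible inputs and all $0\le j\le k$.

\smallskip\noindent
\textbf{(G1)} $\|U_{k,0}\Psi_0\|_*\le\nu\Gamma^k$, and $\|U_{k,j}^\dagger w\|_*\le\nu\Gamma^{k-j}$ for $w\in\cW$.

\smallskip\noindent
\textbf{(G2)} For $v\in\cW\cup\cR$, all hierarchical ranks of $U_{k,j}^\dagger v$ are at most $\nu\Gamma^{2(k-j)}$.

\smallskip
Neither condition refers to the surrogate, and (G2) does not refer to $\Psi_0$. Both allow the entanglement entropy to grow linearly in time. They can be checked on the model through the following known bounds; see~\cite{Kim} for the first.

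\begin{proposition}[Growth from locality]\label{prop:growth}
(i) Let $U$ be the exact flow. Suppose that at every cut and for all admissible $u$, $H_0+uH_1$ is a sum of Hermitian one-sided terms and a coupling $\sum_aA_a\otimes B_a$ with $\sum_a\|A_a\|\|B_a\|\le J$. If $\|\cdot\|_*\le\nu$ on $\cW\cup\{\Psi_0\}$, then (G1) holds with $\Gamma=e^{J\Delta t}$.

(ii) Let $U$ be a splitting. Suppose that at every cut the operator Schmidt ranks of its factors have product at most $\Gamma^2$. If all ranks on $\cW\cup\cR$ are at most $\nu$, then (G2) holds.
\end{proposition}

\begin{proof}
At a given cut, one-sided unitaries preserve the nuclear norm, and the coupling multiplies it by at most $J$. The term of order $p$ in the Dyson series of $U(u)^{\pm1}$ therefore multiplies it by at most $(J\Delta t)^p/p!$. This proves (i). For (ii), each factor multiplies the rank by at most its operator Schmidt rank.
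\end{proof}

\begin{remark}
For a finite-range chain and a tree whose nodes are intervals, $\Gamma$ is independent of $n$. Part (i) also covers Schr\"odinger operators on a torus, discretized with one tensor factor per coordinate. The Laplacian is then a sum of one-sided terms, and $J$ is controlled by the $\ell^1$ norms of the Fourier coefficients of the potentials, uniformly in the grid.
\end{remark}

\section{HT-Truncated Feedback and Certification of the Full Plant}
This section first bounds the error in the amplitudes that the controller reads. It then closes the loop and derives the rank--accuracy relations.

\subsection{Truncated Loop and Amplitude Error}
Fix a horizon $K\ge1$ and put $Z_0=\Psi_0$. For $0\le k<K$, let
\begin{equation}\label{eq:loop}
\Psi^r_k=\tPi Z_k,\quad u_k=\kappa(\Psi^r_k),\quad Z_{k+1}=U(u_k)\Psi_k^r,
\end{equation}
and let $u_k=0$ for $k\ge K$. The plant \eqref{eq:plant} receives the same input. As in~\cite{DWA}, the plant is never measured.

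\begin{theorem}[Forward--backward estimate]\label{thm:amp}
Let $s\ge1$ be an integer, $r\ge2m^2K^2s$, and $\tau_j=\max_{i\le j}\dist(\Psi_i,\cH_s)$. For every $w$ and every $k<K$,
\[
|\langle w,\Psi_k-\Psi^r_k\rangle|\le11K\sum_{j=0}^k\tau_j\,\beta_r(U_{k,j}^\dagger w).
\]
\end{theorem}

\begin{proof}
Let $Y_j\in\cH_s$ be nearest to $\Psi_j$, and put $y_j=\|Z_j-Y_j\|$. Then $y_0=\tau_0$. By unitarity and \eqref{eq:strong},
\[
y_{j+1}\le\|\Psi^r_j-\Psi_j\|+\tau_{j+1}\le e^{1/K}y_j+2\tau_{j+1}.
\]
Hence $y_j\le(2j+1)e^{j/K}\tau_j$, and $e^{1/K}y_j\le2eK\tau_j$ for $j<K$. Since plant and surrogate share their input,
\begin{equation}\label{eq:duhamel}
\Psi_k-\Psi^r_k=\sum_{j=0}^kU_{k,j}(Z_j-\tPi Z_j).
\end{equation}
Apply \eqref{eq:weak} to the $j$th term with $B=U_{k,j}^\dagger w$ and $Y=Y_j$, and use $4e<11$.
\end{proof}

Both factors in this estimate concern untruncated evolutions.

\subsection{Plant Stability and Rank--Accuracy Relations}

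\begin{theorem}[Certificate for the full plant]\label{thm:main}
Let Assumptions~\ref{ass:fb} and~\ref{ass:nom} hold, together with one of the following.

(a) Condition (G1) holds and
\[
r\ge11(L/\delta)\,\nu^2m^{5/2}K^4(\Gamma\Lambda/\rho)^K .
\]

(b) Condition (G2) holds and
\[
r\ge(11CL/\delta)^2\,\nu\,m^2K^6(\Gamma\Lambda)^{2K}.
\]

(c) There are $C_1,c>0$ with $\sigma^{(t)}_\alpha(Z_k)\le C_1e^{-c\alpha}$ for all $t$, $\alpha$ and $k<K$, and, with $C_2=C_1/\sqrt{e^{2c}-1}$,
\[
r\ge c^{-1}\log\big((L/\delta)\,C_2\,mK^2(\Lambda/\rho)^K\big).
\]

Then the plant driven by \eqref{eq:loop} satisfies
\begin{equation}\label{eq:cert}
\dist(\Psi_k,\cR)\le C\rho^{\min\{k,K\}}\qquad\text{for all }k\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:goal}
|\omega_k|\le\frac\delta K\Big(\frac\rho\Lambda\Big)^K\qquad\text{for all }k<K .
\end{equation}
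Indeed, Assumption~\ref{ass:nom} then gives \eqref{eq:cert} for $k\le K$. Afterwards the distance cannot increase, because $U(0)$ is unitary and maps $\cR$ into itself. By Assumption~\ref{ass:fb},
\begin{equation}\label{eq:defect}
|\omega_k|\le L\sup_{w\in\cW}|\langle w,\Psi_k-\Psi_k^r\rangle| .
\end{equation}

(a) Take $s=\lfloor r/(2m^2K^2)\rfloor$. Then $s\ge1$, so $s\ge r/(4m^2K^2)$. By \eqref{eq:tail} and (G1),
\[
\tau_j\le\frac{m^{3/2}K\nu\Gamma^j}{\sqrt r},\qquad
\beta_r(U_{k,j}^\dagger w)\le\frac{m\nu\Gamma^{k-j}}{\sqrt r}.
\]
Theorem~\ref{thm:amp} and \eqref{eq:defect} give $|\omega_k|\le11L\nu^2m^{5/2}K^3\Gamma^K/r$, which implies \eqref{eq:goal}.

(b) Take $s=\lfloor\nu\Gamma^{2K}\rfloor$, so that $r\ge2m^2K^2s$. For $w\in\cW$ and $j\le k\le K$, the vector $U_{k,j}^\dagger w$ lies in $\cH_s$ and has norm at most one. Thus
\[
\beta_r(U_{k,j}^\dagger w)\le m\sqrt{s/r}\le\frac{\delta}{11CLK^3\Lambda^K}.
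\]
We prove \eqref{eq:goal} by induction. Suppose that it holds at all indices below $k$. Consider an auxiliary plant trajectory that uses $u_0,\dots,u_{k-1}$ and then exact feedback up to step $K$. Denote its propagators by $\widehat U$. It agrees with the plant up to step $k$, and its defects vanish from step $k$ on. By Assumption~\ref{ass:nom}, it ends within $C\rho^K$ of some $v\in\cR$. Running it backward gives
\[
\|\Psi_j-\widehat U_{K,j}^\dagger v\|\le C\rho^K\qquad(j\le k).
\]
By (G2), $\widehat U_{K,j}^\dagger v\in\cH_s$, so $\tau_k\le C\rho^K$. Theorem~\ref{thm:amp} and \eqref{eq:defect} now give
\[
|\omega_k|\le11LK^2\,C\rho^K\frac{\delta}{11CLK^3\Lambda^K},
\]
which is \eqref{eq:goal} at index $k$.

(c) Elementary truncations do not increase singular values, so each elementary residual has norm at most $C_2e^{-cr}$. Summing these norms in \eqref{eq:duhamel}, as in~\cite{DWBA}, gives $|\omega_k|\le LKmC_2e^{-cr}$. This implies \eqref{eq:goal}.
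\end{proof}

\begin{corollary}[Rank--accuracy relations]\label{cor:rank}
Let Assumptions~\ref{ass:fb} and~\ref{ass:nom} hold, let $0<\eta<1/2$, and put
\[
g=\frac{\log(\Gamma\Lambda)}{\log(1/\rho)},\qquad
K=\Big\lceil\frac{\log(C/\eta)}{\log(1/\rho)}\Big\rceil .
\]
Then $\dist(\Psi_k,\cR)\le\max\{C\rho^k,\eta\}$ for all $k$, whenever $r$ exceeds a threshold of order
\[
\begin{array}{ll}
n^{5/2}\,\eta^{-(1+g)}\log^4(1/\eta)&\text{under (G1)},\\[2pt]
n^{2}\,\eta^{-2g}\log^6(1/\eta)&\text{under (G2)},\\[2pt]
\log(n/\eta)&\text{under the decay in (c)}.
\end{array}
\]
The implied constants depend only on the constants in the hypotheses.
\end{corollary}

\begin{proof}
We have $C\rho^K\le\eta$, $\rho^{-K}\le C/(\rho\eta)$ and $\Gamma\Lambda=\rho^{-g}$. Substitute these into Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Source of the exponents]
In case (a), the available bound on the state error is of order $\Gamma^K/\sqrt r$. Estimating $\omega_k$ through it would give the exponent $2+2g$, which Theorem~\ref{thm:amp} halves. In case (b), compressibility is a consequence of convergence: a state that can be steered close to a low-rank target is close to a backward orbit of that target.
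\end{remark}

\section{Transfer to Locally Actuated Lattices}
In two or more dimensions a cut crosses many bonds, so the constant $\Gamma$ of Proposition~\ref{prop:growth} grows with $n$. This section removes that dependence when the actuator is local.

\begin{assumption}[Local actuation]\label{ass:lat}
The sites form a subset of $\mathbb Z^D$. The terms of $H_0$ have bounded range and bounded total norm at each site. The operator $H_1$ has bounded norm and acts on a set $S$ of boundedly many sites. If $U$ is a splitting, it is a circuit of local gates of bounded depth. The reference set is $\cR_\phi$ for a product state $\phi$, and each $w\in\cW$ equals $O\phi$ for an operator $O$ on $S$ with $\|O\|\le1$.
\end{assumption}

The Heisenberg example of~\cite{DWA}, with its target and feedback law, satisfies this assumption on lattices of any size.

\begin{theorem}[Arbitrary initial state]\label{thm:lat}
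Under Assumptions~\ref{ass:fb} and~\ref{ass:lat}, there is a constant $c_0$, depending only on $D,d,\Delta t,u_{\max},h,L$ and the bounds in Assumption~\ref{ass:lat}, with the following property. For every dimension tree, every unit vector $\Psi_0$, every $K\ge1$ and every $\eta\in(0,1)$, the condition
\[
r\ge n^2\exp\big(c_0(K+\log(1/\eta))^D\big)
\]
implies $\|\Psi_k-\bar\Psi_k\|\le\eta$ for $k\le K$, and
$\dist(\Psi_k,\cR)\le\dist(\bar\Psi_K,\cR)+\eta$ for $k\ge K$.
\end{theorem}

\begin{proof}
Put $\zeta=\eta/(22K^3(1+hL)^{K+1})$, and let $S_R$ be the set of sites within distance $R$ of $S$. Fix $w=O\phi$ and $j\le k<K$, and put $p=k-j$. Since $\phi$ is an eigenvector of $U(0)$, the vector $B=U_{k,j}^\dagger w$ equals, up to a phase,
\begin{equation}\label{eq:inter}
W^\dagger\big(U(0)^{-p}\,O\,U(0)^p\big)\phi,\qquad W=U(0)^{-p}U_{k,j}.
\end{equation}
We claim that, for some $R=O(K+\log(1/\eta))$, $B$ is within $\zeta$ of a vector $B'$ obtained by applying a contraction on $S_R$ to $\phi$.

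For a splitting, $U(0)^{-1}U(u)$ acts within bounded distance of $S$, and $W$ is a product of conjugates of such operators by at most $K$ steps of $U(0)$. The claim then holds with $B'=B$.

For the exact flow, write $O(t)=e^{iH_0t}Oe^{-iH_0t}$. Then $W$ is the propagator generated by $u(t)H_1(t)$ on $[0,p\Delta t]$. Let $O_R(t)$ be the normalized partial trace of $O(t)$ over the complement of $S_R$. This operation preserves Hermiticity and does not increase the norm. The Lieb--Robinson bound~\cite{LR,BHV} provides constants $c_1,a,v>0$, independent of $n$, such that
\[
\|O(t)-O_R(t)\|\le c_1\|O\|e^{-a(R-v|t|)}
\]
for every operator $O$ on $S$. Replace $O(t)$ and $H_1(t)$ by these approximations. By Duhamel's formula, \eqref{eq:inter} changes by at most $c_1(1+u_{\max}hK)e^{-a(R-vK\Delta t)}$. This is at most $\zeta$ for some $R$ of the stated size, which proves the claim.

The vector $B'$ is a product state outside $S_R$. Its rank at every cut is therefore at most $q=d^{|S_R|}=\exp(O(R^D))$, and $\|B'\|_*\le\sqrt q$. For $c_0$ large enough, $r\ge m^2q/\zeta^2$. Then $\beta_r(B)\le2\zeta$ and $r\ge2m^2K^2$.

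Apply Theorem~\ref{thm:amp} with $s=1$ and the trivial bound $\tau_j\le1$. With \eqref{eq:defect}, it gives $|\omega_k|\le22LK^2\zeta$. The first conclusion follows from \eqref{eq:gronwall}, which uses only Assumption~\ref{ass:fb}. The second follows from the invariance of $\cR$.
\end{proof}

Theorem~\ref{thm:lat} has no stability or compressibility hypothesis. If the nominal trajectory converges exponentially, one can take $K=O(\log(1/\eta))$. The plant then reaches and keeps tolerance $\eta$ with
\begin{equation}\label{eq:latlaw}
r=n^2\exp\big(O(\log^D(1/\eta))\big).
\end{equation}

\section{Lattice Examples and Optimality}
This section shows that the exponents above cannot be lowered. In each example $U(u)=Ve^{-iuA}$, where $A$ acts on one site and $V$ is a nearest-neighbor circuit of bounded depth. Every gate is generated by a Hermitian term of norm at most $\pi$. So $U(u)$ is the Lie--Trotter step, with $\Delta t=1$, of a Hamiltonian that meets the locality assumption of~\cite{DWA}. The dimension tree is any tree whose root cuts the lattice in half along the first axis.

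\begin{theorem}[Matching lower bounds]\label{thm:lower}
(i) Let $g>0$, $\theta=\min\{2g,1+g\}$, $\Gamma=4$ and $\rho=4^{-1/g}$. For every integer $\ell\ge1+g$ there is a chain with $n=2\ell$ and $d=32$ that satisfies Assumptions~\ref{ass:fb}--\ref{ass:lat}, (G1) and (G2), with $\Lambda=1$ and all constants independent of $\ell$. For $r=16^{\ell-1}+1$, every horizon $K$ and all $k$, its plant obeys
\[
\dist(\Psi_k,\cR)\ge\tfrac\rho4\,(16r)^{-1/\theta}.
\]

(ii) Let $D\ge1$ and $\rho\in(0,1)$. There is $c_D>0$ such that, for every $\ell\ge2$, some $D$-dimensional lattice with $n=2\ell^D$ and $d=64$ has the following properties. It satisfies Assumptions~\ref{ass:fb}--\ref{ass:lat} with $\Lambda=1$ and constants independent of $\ell$. For every $r\le16^{c_D\ell^D}/9$, every $K$ and all $k$, its plant obeys $\dist(\Psi_k,\cR)\ge\rho^\ell/4$.
\end{theorem}

\begin{proof}
\emph{Common mechanism.}
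Let $\phi$ be the all-zero basis state. One site carries an actuated flag qubit. On it, let $A=\sigma_x$ and $F=|1\rangle\langle1|$, and put $\xi=A\phi$. Suppose that $V\phi=\phi$ and $[V,F]=0$, and that a unit vector $\chi$ satisfies
\[
V^T\chi=\xi,\qquad V^k\chi\perp\xi\quad(0\le k<T).
\]
Then $F\chi=\chi$, so $\chi\perp\phi$. Put $\varepsilon=\rho^T/2$ and
\[
\Psi_0=\cos\varepsilon\,\phi+i\sin\varepsilon\,\chi .
\]
Use the law \eqref{eq:lyap} with $h=u_{\max}=1$, $\gamma=2$ and
\[
f(y)=\operatorname{sign}(y)\min\{1,(|y|-z)_+\},\qquad z=\sin2\varepsilon-\varepsilon .
\]
Thus $\cW=\{\phi,\xi\}$ and $L=4$. Since $\varepsilon\le1/2$, we have $z\ge2\varepsilon/3$.

The nominal input vanishes for $k<T$. At step $T$ it equals $f(\sin2\varepsilon)=\varepsilon$, which takes the state exactly to $\phi$, where it stays. Hence $\dist(\bar\Psi_k,\cR_\phi)\le\rho^k$ for all $k$. By Proposition~\ref{prop:suff}(iii), Assumption~\ref{ass:nom} holds with $\Lambda=1$ and constants that depend only on $\rho$.

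Suppose further that, for some $k_*<T$,

\smallskip\noindent
$(*)$ $\bar\Psi_k\in\cH_r$ for $k<k_*$, and at the root cut $V^{k_*}\chi$ has exactly $M\ge9r$ nonzero singular values, all equal.

\smallskip
We show that \eqref{eq:loop} then produces the zero input. No truncation acts before step $k_*$, so the inputs vanish until then. If $K\le k_*$ we are done. Otherwise $Z_{k_*}=\bar\Psi_{k_*}$. Write each elementary truncation as a projector on the side of its cut that does not contain the actuated flag, so that it commutes with $F$. The first of these projectors, $Q$, acts at the root cut and has rank at most $r$. Therefore
\[
\|FQZ_{k_*}\|=\sin\varepsilon\,\|QV^{k_*}\chi\|\le\varepsilon\sqrt{r/M}\le\varepsilon/3 .
\]
Neither later truncations nor $V$ increase $\|F\,\cdot\|$. For $\|x\|\le1$ and $\|Fx\|\le\varepsilon/3$, the argument of $f$ has modulus at most $2|\langle\xi,x\rangle|\le2\varepsilon/3\le z$, so $\kappa(x)=0$. By induction all inputs vanish, and
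\begin{equation}\label{eq:stuck}
\dist(\Psi_k,\cR_\phi)=2\sin(\varepsilon/2)\ge\rho^T/4\qquad(k\ge0).
\end{equation}

\emph{Construction for (i).}
Each of the $2\ell$ sites carries a register $\mathbb C^{16}$ and a qubit. The qubit at site $\ell$ is the flag, and the other qubits are idle. Let
$\Omega=\frac14\sum_{a\in\mathbb Z_{16}}|a,a+1\rangle$, which is orthogonal to $|0,0\rangle$. Let $G$ exchange $|0,0\rangle$ and $\Omega$ and fix their orthogonal complement.

The circuit $V$ first applies $G$ to the registers at sites $\ell$ and $\ell+1$, controlled by the flag. Within each half of the chain, it then swaps registers across all odd bonds and then across all even bonds. These swaps use each adjacent transposition once, so they form an $\ell$-cycle in each half. The two central sites are therefore visited by $\ell$ disjoint pairs of registers in turn, with period $\ell$.

For $0\le j\le2\ell$, it follows that $V^j\xi$ contains $\min\{j,2\ell-j\}$ copies of $\Omega$ across the root cut, with all other registers in $|0\rangle$. In particular $V^{2\ell}\xi=\xi$, and $V^j\xi\perp\xi$ for $0<j<2\ell$. Choose
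\[
j_0=\min\Big\{\ell,\Big\lfloor\frac{2\ell}{1+g}\Big\rfloor\Big\},\quad
\chi=V^{j_0}\xi,\quad T=2\ell-j_0 .
\]
Then $j_0\ge1$ and $gj_0\le T\le2g\ell/\theta+1$. Hence $\varepsilon4^{j_0}\le1/2$ and $\rho^T\ge\rho\,16^{-\ell/\theta}$.

We check the growth conditions. For any input, $k$ forward or $k$ backward steps from $\phi$ or $\xi$ leave everything in $|0\rangle$ except the flag and a fixed set of at most $2k$ registers. These span a space of dimension at most $2\cdot16^{2k}$. All ranks are thus at most $\sqrt2\cdot16^k$, and the nuclear norm is at most $2\cdot4^k$. Starting from $\chi$, the same holds with $k+j_0$ in place of $k$. Therefore
$\|U_{k,0}\Psi_0\|_*\le2\cdot4^k(1+\varepsilon4^{j_0})\le3\cdot4^k$,
and (G1) and (G2) hold with $\nu=3$ and $\Gamma=4$.

Take $k_*=\ell-j_0$. For $k<k_*$, the state $\bar\Psi_k$ is a sum of at most $16^{\ell-1}+1=r$ product states. The state $V^{k_*}\chi=V^\ell\xi$ has $M=16^\ell\ge9r$ equal singular values at the root cut, since $\ell\ge2$. So $(*)$ holds, and \eqref{eq:stuck} with $16^\ell\le16r$ proves (i).

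\emph{Construction for (ii).}
Take $\ell^{D-1}$ parallel copies of the chain, indexed by $\{1,\dots,\ell\}^{D-1}$, each with its own flag. Attach to every register a scratch qubit that moves with it. Only the flag of one corner chain is actuated. Fix a shortest-path spanning tree of the index grid, rooted at that corner.

For each tree edge, consider the parent's flag, the child's flag, and the scratch qubit at the site of the child's flag. A spreading gate exchanges their states $|1,0,0\rangle$ and $|1,1,1\rangle$ and fixes the other basis states. Define $V^{-1}$ to apply all spreading gates, in a bounded number of layers, and then the circuit of part (i) on every chain. The actuated flag serves only as a control, so $[V,F]=0$. Also $V\phi=\phi$.

Apply $V^{-1}$ repeatedly to $\xi$. During the first $\ell$ steps, the flags and scratch qubits remain in basis states, and each spreading gate meets a fresh scratch qubit. So no flag is switched off, and a flag at distance $i$ from the corner is on from step $i$ at the latest. A fraction of the chains, bounded below in terms of $D$, lies within distance $\ell/2$ of the corner. Each of them writes at least $\ell/2$ copies of $\Omega$.

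Thus $\chi=V^{-\ell}\xi$ is a product of basis states and at least $c_D\ell^D$ copies of $\Omega$ across the root cut. Moreover, $V^{-j}\xi\perp\xi$ for $1\le j\le\ell$, because the corner chain contains a copy of $\Omega$. The common mechanism applies with $T=\ell$ and $k_*=0$, and \eqref{eq:stuck} proves (ii).
\end{proof}

In both families $n$ is polylogarithmic in the inverse error. Under (G1) and (G2), the exponent $\min\{2g,1+g\}$ of Corollary~\ref{cor:rank} is therefore optimal for every $g>0$, even if arbitrary polynomial factors in $n$ are allowed. The same holds for the power $D$ in \eqref{eq:latlaw}.

\begin{remark}[Other truncation rules]
Under $(*)$, every $X\in\cH_r$ satisfies
$\|\bar\Psi_{k_*}-X\|\ge\|F\bar\Psi_{k_*}-FX\|\ge\sqrt{8/9}\,\sin\varepsilon$,
because $FX$ has rank at most $r$ at the root cut. On the chains of part (i), no rank-$r$ surrogate can therefore follow the nominal trajectory with mismatch $O(e^{-cr})$, however it is computed.
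\end{remark}

\section{Conclusion}
Feedback computed on a fixed-rank HT surrogate can be certified on the full Schr\"odinger plant without assuming spectral decay, a mismatch bound, or contraction on a neighborhood. Exponential convergence of one nominal trajectory and a growth bound supplied by locality are enough. Under both growth conditions, the worst-case rank is $\eta^{-\min\{2g,1+g\}}$, up to logarithms and a polynomial in $n$. On locally actuated lattices, its dependence on the tolerance is $\exp(\Theta(\log^D(1/\eta)))$.

The lower bounds use split propagators and a Lyapunov law with a dead zone. Their extension to exact Hamiltonian flows remains open, as does the optimality of $1+g$ under (G1) alone when $g<1$. The polynomial factors in $n$ and $K$ have not been optimized.

\end{document}
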